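\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bnu}{\bar{\nu}}

\title[Critical Branching L\'evy Processes]{Maximal Displacement of
Critical Branching L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be the rightmost position ever reached in a critical branching
L\'evy process on the line. For an arbitrary offspring law and an
arbitrary motion, we give a necessary and sufficient condition for
$P\{M\geq x\}$ to be regularly varying with a given negative index, and
we prove that the tail is then asymptotic to the root of an explicit
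scalar equation. It follows, for instance, that when the jumps have a
regularly varying right tail, $M$ is tail equivalent to the largest jump
if and only if the motion obeys a weak law of large numbers on an explicit
time scale. In stable domains of attraction we obtain sharp asymptotics
in the other power law regimes as well, including the boundaries between
them. The same results hold for branching random walks.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Critical Branching L\'evy Processes}

We study a particle system on $\R$ that starts from one particle at the
origin and obeys two rules.

(A) Particles have independent unit exponential lifetimes. At its death a
particle is replaced, at the same location, by an independent number of
children distributed as $N$, where $EN=1$ and $P\{N=1\}<1$.

(B) During their lives the particles move independently, with the
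increments of a L\'evy process $X$.

The genealogical tree is almost surely finite, so the supremum $M$ of all
positions ever occupied is finite. We exclude the case where $-X$ is a
subordinator, in which $M=0$, and we make no other standing assumption.
Put
\[
 u(x)=P\{M>x\}.
\]
Since $u(x)\leq P\{M\geq x\}\leq u(x-1)$, the theorems below apply equally
to $P\{M\geq x\}$. Lalley and Shao \cite{LS16} proved that
\begin{equation}\label{eq:LS}
 u(x)\sim \sqrt{2/\alpha}\;x^{-\alpha/2}
\end{equation}
when $P\{N=0\}=P\{N=2\}=1/2$ and $X$ is symmetric stable with L\'evy
measure $|z|^{-1-\alpha}\dd z$. Our aim is to find all critical branching
L\'evy processes for which a power law of this kind holds, and to identify
the power law.

The offspring law enters through the functions
\[
 \psi(v)=E(1-v)^{N}-(1-v),\qquad \phi(v)=\psi(v)/v\qquad(0<v\leq1).
\]
Both increase strictly from $0$. If $N$ has finite variance $\sigma^2$,
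then $\psi(v)\sim\sigma^2v^2/2$ as $v\to0$. To describe the motion, let
$\chi(z)=\max(-1,\min(z,1))$ and write
\[
 \log Ee^{i\theta X_1}=i\beta\theta-\tfrac12\varsigma^2\theta^2
 +\int\bigl(e^{i\theta z}-1-i\theta\chi(z)\bigr)\,\nu(\dd z),
 \qquad \bnu(x)=\nu(x,\infty).
\]
For $p,x>0$ define
\[
 K_p(x)=\frac{p\beta}{x}+\frac{p(p+1)\varsigma^2}{2x^2}
 +\int\Bigl(\bigl(1-\tfrac zx\bigr)^{-p}\one_{\{z\leq x/2\}}
 -1-\frac{p\chi(z)}{x}\Bigr)\nu(\dd z).
\]
The equation
\begin{equation}\label{eq:scalar}
 \psi(v)=\bnu(x)+K_p(x)\,v
\end{equation}
has at most one root $v\in(0,1]$, because $\phi(v)-\bnu(x)/v$ is strictly
increasing in $v$. Call the root $w_p(x)$, and set $w_p(x)=0$ if there is
none.

\begin{thm}\label{thm:main}
Let $p>0$. The tail $u$ is regularly varying with index $-p$ if and only
if $w_p$ is regularly varying with index $-p$. In that case
\[
 P\{M>x\}\sim w_p(x)\quad\text{as $x\to\infty$.}
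\]
\end{thm}

In the setting of \eqref{eq:LS} we have $\psi(v)=v^2/2$,
$\bnu(x)=x^{-\alpha}/\alpha$ and $K_p(x)=O(x^{-\alpha})$. Thus
\eqref{eq:LS} is the case $p=\alpha/2$ of Theorem~\ref{thm:main}.

\subsection{Explicit asymptotics}

For large $x$ let $g(x)=\psi^{-1}(\bnu(x))$. Conditioning on the first
branching or jump larger than $x$ shows that the probability $q$ that some
particle makes such a jump solves $\psi(q)=(1-q)\bnu(x)$. Hence
$q\sim g(x)$ when $\bnu$ is positive. The next theorem says exactly when
this mechanism accounts for the tail of $M$. Nothing is assumed about $N$
or about the negative jumps, and $g$ need not be regularly varying.

\begin{thm}\label{thm:jump}
Suppose that $\bnu$ is regularly varying with index $-\alpha<0$, and put
$t(x)=g(x)/\bnu(x)$. Then $u(x)\sim g(x)$ if and only if
\begin{equation}\label{eq:wlln}
 X_{t(x)}/x\longrightarrow0\quad\text{in probability as $x\to\infty$.}
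\end{equation}
If $\bnu$ is slowly varying, \eqref{eq:wlln} is still sufficient.
\end{thm}

\begin{cor}\label{cor:slow}
Suppose that $\nu(-\infty,-x)=O(x^{-\varepsilon})$ for some
$\varepsilon>0$. Then $u$ is slowly varying if and only if $\bnu$ is, and
in that case $u\sim g$.
\end{cor}

In stable domains of attraction we can also solve \eqref{eq:scalar} when
\eqref{eq:wlln} fails. Assume that
\begin{equation}\label{eq:doa}
\begin{gathered}
 \text{$\psi$ is regularly varying at $0$ with index $\gamma\in(1,2]$, and}\\
 X_{\tau(x)}/x\Longrightarrow Y_1\quad\text{as $x\to\infty$},
\end{gathered}
\end{equation}
where $Y$ is a nonzero strictly stable process of index $a\in(0,2]$ and
$\tau$ is regularly varying with index $a$. A linear drift counts as
stable of index $1$. If $Y$ has no positive jumps, we multiply $\tau$ by a
constant so that $Ee^{\lambda Y_1}=e^{\pm\lambda^a}$ for $\lambda\geq0$.
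For example, if $EX_1=\mu\neq0$, then $\tau(x)=x/|\mu|$ and the sign is
that of $\mu$. If $X_1$ has mean $0$ and variance $\eta^2$, then
$\tau(x)=2x^2/\eta^2$ and the sign is $+$.

\begin{thm}\label{thm:stable}
Assume \eqref{eq:doa}.

\textup{(A)} If $Y$ has positive jumps, then $u\sim g$.

\textup{(B)} Suppose that $Ee^{\lambda Y_1}=e^{\lambda^a}$, so that
$1\leq a\leq2$. Put $p_0=a/(\gamma-1)$, and define $b=b(x)$ and $w=w(x)$
for large $x$ by
\[
 \phi(b)=\frac{\Gamma(p_0+a)}{\Gamma(p_0)\,\tau(x)},\qquad
 \Bigl(\frac gw\Bigr)^{\gamma}+\Bigl(\frac bw\Bigr)^{\gamma-1}=1.
\]
Then $u$ is regularly varying with negative index if and only if $w$ is,
and in that case $u\sim w$. This happens whenever $\bnu$ is regularly
varying. Moreover, $u\sim b$ if and only if $\bnu=o(b/\tau)$.

\textup{(C)} Suppose that $Ee^{\lambda Y_1}=e^{-\lambda^a}$, so that
$0<a\leq1$, and that $\bnu$ is regularly varying with index $-\alpha$.
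Then $\alpha\geq a$. If $\alpha=a$, then $u\sim g$. If $\alpha>a$, then
$u\sim w$, where
\[
 s=\frac{\Gamma(\alpha-a)}{\Gamma(\alpha)}\,\tau(x)\bnu(x),\qquad
 \Bigl(\frac wg\Bigr)^{\gamma}+\frac ws=1.
\]
\end{thm}

Here are three instances in which $N$ has finite variance $\sigma^2$.
First, let $X_1$ have mean $0$ and variance $\eta^2$. Then $x^2u(x)$ has a
positive finite limit if and only if $x^4\bnu(x)$ has a finite limit $c$,
and then
\begin{equation}\label{eq:fourth}
 u(x)\sim\frac{3\eta^2+\sqrt{9\eta^4+2c\sigma^2}}{\sigma^2x^2}.
\end{equation}
Second, if $X_1$ has mean $\mu\neq0$ and $x^2\bnu(x)\to c\in(0,\infty)$,
then
\begin{equation}\label{eq:second}
 u(x)\sim\frac{\mu+\sqrt{\mu^2+2c\sigma^2}}{\sigma^2x}.
\end{equation}
Third, if $X$ is stable without positive jumps and
$Ee^{\lambda X_1}=e^{\lambda^a}$, then
\begin{equation}\label{eq:specneg}
 u(x)\sim\frac{2\,\Gamma(2a)}{\sigma^2\,\Gamma(a)}\,x^{-a}.
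\end{equation}

All of these results hold for discrete-time branching random walks with
i.i.d.\ steps; see section~\ref{ssec:brw}.

\subsection{Discussion}

The problem goes back to Fleischman and Sawyer \cite{FS} for branching
Brownian motion, and to Kesten \cite{Kesten} and Lalley and Shao
\cite{LS15} for branching random walk. Later work gives sufficient
conditions for one regime at a time.

In the regime $u\sim g$, Profeta \cite{P22} extended \eqref{eq:LS} to
stable motions with positive jumps, and Hou, Jiang, Ren and Song
\cite{HJRS2} allowed offspring laws with finite variance or with
$P\{N\geq n\}\sim cn^{-\gamma}$. For the latter laws, Profeta \cite{P25}
treated L\'evy motions whose right tail is regularly varying with exponent
$\alpha<2$ and dominates the left tail. Maillard \cite{Maillard} gave a
sufficient condition for a single jump to determine the maximum of a walk
indexed by a general tree, and applied it to Galton--Watson trees in
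stable domains of attraction. Theorem~\ref{thm:jump} gives a condition
that is also necessary, and it applies to every critical offspring law.

In the regime $u\sim b$, centered motions with enough moments are treated
in \cite{LS15,HJRS1}. Leh\'ericy \cite{Leh} obtained the $x^{-2}$ law under
minimal assumptions, in a model that also allows dependent displacements.
Aurillard and Mourichoux \cite{AM} proved $u\sim b$ for centered integer
walks and all offspring laws in \eqref{eq:doa}, assuming that both tails of
the step law are $o(b/\tau)$. Motions with positive mean and a finite
moment of order greater than $\gamma/(\gamma-1)$ are treated in
\cite{P25}. For stable motions without positive jumps, Profeta \cite{P24}
found the order of magnitude in \eqref{eq:specneg}, and in \cite{HJRS2} the
limiting constant is shown to exist and is expressed through a
superprocess. Theorem~\ref{thm:stable}(B) evaluates that constant, covers
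the whole domain of attraction, and shows that only the right tail has to
be $o(b/\tau)$.

The threshold $x^{-4}$ in \eqref{eq:fourth} is familiar from the work of
Janson and Marckert \cite{JM} on trees conditioned on their size. The
function $s$ in Theorem~\ref{thm:stable}(C) is, for motions with negative
mean, the classical approximation to the tail of $\sup_tX_t$ \cite{Ver}.
We have not found in the literature a criterion like
Theorem~\ref{thm:main}, the boundary formulas \eqref{eq:fourth} with $c>0$
and \eqref{eq:second}, or Theorem~\ref{thm:stable}(C).

Our results concern tails that decay no faster than a power. They do not
cover exponential decay, for which see \cite{P24,P25}. One might hope that
$w_p$ gives at least the order of magnitude of a polynomially decaying
tail when regular variation fails. This is false, even if space is dilated
by a constant, because several large jumps can cooperate.

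\begin{prop}\label{prop:counter}
There is a symmetric L\'evy process with finite variance such that, for
binary branching and all $p,A>0$, the ratio $u(Ax)/w_p(x)$ is unbounded as
$x\to\infty$.
\end{prop}

\subsection{Heuristics}

Formally, $u$ solves $\A u=\psi(u)$ on $(0,\infty)$, where $\A$ is the
generator of $-X$. Jumps of $X$ larger than $x/2$ contribute about
$\bnu(x)$ to $\A u(x)$, since $u=1$ on the negative half-line and $u$ is
small far out on the positive one. The rest of $\A u(x)$ involves only the
values $u(xy)$ with $y\geq1/2$. If $u(xy)\approx y^{-p}u(x)$, this part is
about $K_p(x)u(x)$, and we arrive at \eqref{eq:scalar}.

The main difficulty is to show that an approximate solution $w$ is close
to the true one. Multiplying $w$ by a constant $\lambda\neq1$ ought to
upset the balance in \eqref{eq:scalar}, because $\bnu$ does not change and
$\psi$ is convex. This would fail on a scale where $\bnu$ is negligible and
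$\psi$ is nearly linear or negligible, and our hypotheses seem to allow
such scales. On such a scale, however, $w$ would nearly solve a linear
equation for a motion without positive jumps. Decaying solutions of such
an equation decay exponentially, so a power law cannot be one of them.

\subsection{Plan of the paper}

Section~\ref{sec:prelim} contains estimates for $\psi$ and $\A$, together
with the Liouville type lemma just described. In
section~\ref{sec:comparison} we prove a comparison principle for $u$, and
in section~\ref{sec:apriori} we use it to find the order of magnitude of
$u$. The use of a comparison principle for this purpose comes from
\cite{LS16}, where it is credited to L.~Silvestre. There the sharp constant
is found by a Feynman--Kac formula. We find it in section~\ref{sec:proof}
by perturbing a barrier near a point of contact, a device borrowed from the
theory of viscosity solutions \cite{CIL}. The remaining results are proved
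in section~\ref{sec:explicit}.

\section{Preliminaries on the Branching and the Motion}\label{sec:prelim}

Unless stated otherwise, asymptotic notation refers to $x\to\infty$. The
letters $c,C$ denote positive constants that may change from line to line.
Standard facts on regular variation can be found in \cite[ch.~1]{BGT}.

\subsection{The branching mechanism}

Let $G(v)=1-E(1-v)^N$ for $0\leq v\leq1$, and let $G(v)=G(1)$ for $v>1$.
Then $G$ is concave and nondecreasing, $G(0)=0$, and $G(v)<v$ for $v>0$. In
particular,
\begin{equation}\label{eq:subadd}
 G(v)-G(v')\leq G\bigl((v-v')^+\bigr).
\end{equation}
We extend $\psi$ and $\phi$ to all $v>0$ by $\psi(v)=v-G(v)=v\phi(v)$. The
extended $\psi$ is convex, and $\phi$ is strictly increasing.

We have $\psi(0)=\psi'(0)=0$, and on $(0,1)$ both $\psi''$ and $-\psi'''$
are nonnegative and nonincreasing. Consequently, for $0<v<1$,
\begin{equation}\label{eq:psi}
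 \psi\leq v\psi'\leq2\psi,\qquad 0\leq v^2\psi''\leq2\psi,\qquad
 v^3|\psi'''|\leq16\psi .
\end{equation}
For the last inequality, use $\frac v2|\psi'''(v)|\leq\psi''(v/2)$. It
follows that $\psi(\lambda v)\leq\lambda^2\psi(v)$ when
$1\leq\lambda\leq1/v$. It also follows that, for $\lambda,\lambda'$ in a
bounded subset of $[0,\infty)$ and small $v$,
\begin{equation}\label{eq:psilip}
 |\psi(\lambda v)-\psi(\lambda'v)|\leq C|\lambda-\lambda'|\,\psi(v).
\end{equation}

\subsection{The generator}

If $F$ is bounded, Borel, and $C^2$ near $x$, let
\[
 \A F(x)=-\beta F'(x)+\tfrac12\varsigma^2F''(x)
 +\int\bigl(F(x-z)-F(x)+\chi(z)F'(x)\bigr)\,\nu(\dd z).
\]
For $x>0$ let $\A_*F(x)=\A(F\one_{[x/2,\infty)})(x)$. This depends only on
the restriction of $F$ to $[x/2,\infty)$, and
\begin{equation}\label{eq:split}
 \A F(x)=\A_*F(x)+\int_{(x/2,\infty)}F(x-z)\,\nu(\dd z).
\end{equation}
Note that $K_p(x)=\A_*F(x)$ for $F(y)=(y/x)^{-p}$.

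The characteristics of $X/x$ are the number and the finite measure
\[
 \beta_x=\frac\beta x+\int\Bigl(\chi\bigl(\tfrac zx\bigr)-\frac{\chi(z)}x\Bigr)\nu(\dd z),
 \qquad
 \Pi_x(\dd z)=\frac{\varsigma^2}{x^2}\,\delta_0(\dd z)+(1\wedge z^2)\,\nu(x\,\dd z).
\]
The classical convergence criterion for infinitely divisible laws
\cite[\S19]{GK} states that $X_{t_n}/x_n\Rightarrow Y_1$ if and only if
$t_n\beta_{x_n}$ and $t_n\Pi_{x_n}$ converge, the latter weakly, to the
corresponding characteristics of $Y$. Put
\[
 h(x)=|\beta_x|+\Pi_x(\R)>0,
\]
which is a version of Pruitt's function \cite{Pruitt}. The criterion gives
\begin{equation}\label{eq:pruitt}
 X_{t(x)}/x\to0\text{ in probability}\quad\Longleftrightarrow\quad t(x)h(x)\to0.
\end{equation}
For $y\in[1/2,2]$ we have $\Pi_{xy}(\R)\leq4\Pi_x(\R)$ and
$|\beta_{xy}-\beta_x/y|\leq3\nu\{|z|>x/2\}\leq12\Pi_x(\R)$. Hence
$h(xy)\asymp h(x)$ uniformly in such $y$.

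If $k(y)=F(xy)$, a change of variables gives
\begin{equation}\label{eq:rescale}
 \A_*F(xy)=-\beta_xk'(y)+\int H_k(y,z)\,\Pi_x(\dd z),
\end{equation}
where $H_k(y,0)=k''(y)/2$ and, for $z\neq0$,
\[
 H_k(y,z)=\frac{k(y-z)\one_{\{z\leq y/2\}}-k(y)+\chi(z)k'(y)}{1\wedge z^2}.
\]
By Taylor's formula, for $y\in[1/2,2]$,
\begin{equation}\label{eq:Abound}
 |\A_*F(xy)|\leq Ch(x)\max_{0\leq j\leq2}\,\sup_{[1/4,\infty)}|k^{(j)}|.
\end{equation}
In particular $K_p=O(h)$.

\subsection{Trial functions}

Let $\W$ be the class of positive, nonincreasing $C^3$ functions $w$,
defined on some half-line $[x_*,\infty)$, such that
\[
 w(x)\to0\quad\text{and}\quad x^jw^{(j)}(x)=O(w(x))\quad(j=1,2,3).
\]
Let $\W_+$ be the subclass for which $\limsup xw'(x)/w(x)<0$.

Suppose that $W\to0$ is regularly varying with index $-p\leq0$, and is
nonincreasing if $p=0$. Choose a smooth $\varphi\geq0$ supported in $[1,2]$
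with $\int y^{-p}\varphi(y)\,\dd y=1$. We call
$w(x)=\int W(xy)\varphi(y)\,\dd y$ a \emph{smooth version} of $W$. By the
uniform convergence theorem, $w\sim W$ and
\begin{equation}\label{eq:smooth}
 x^jw^{(j)}(x)/w(x)\to(-p)(-p-1)\cdots(-p-j+1).
\end{equation}
Thus $w\in\W$, and $w\in\W_+$ if $p>0$.

With each $w\in\W$ we associate the functions
\[
 R(x)=\psi(w(x))-\A_*w(x),\qquad D(x)=\psi(w(x))+w(x)h(x).
\]
The function $D$ is the scale against which errors will be measured.

\begin{lem}\label{lem:regular}
Let $w\in\W$. Then $\A_*w=O(wh)$ and $R=O(D)$. Uniformly in $y\in[1/2,2]$
and large $x$, we have $w(xy)\asymp w(x)$, $D(xy)\asymp D(x)$, and
\[
 |\A_*w(xy)-\A_*w(x)|+|R(xy)-R(x)|\leq C|y-1|D(x)+Cw(x)\bnu(x/4).
\]
If $\bnu=O(D)$, then the last term is $o(D(x))$, and
$\bnu(\delta x)=O(D(x))$ for every $\delta>0$.
\end{lem}

\begin{proof}
The function $k(y)=w(xy)/w(x)$ and its first three derivatives are bounded
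on $[1/4,\infty)$, uniformly in large $x$, and $k(2)\geq c$. Together with
\eqref{eq:psi} and \eqref{eq:Abound}, this gives everything up to the
displayed inequality.

Now use \eqref{eq:rescale}. For $z\leq1/4$ the indicator in $H_k(y,z)$
equals $1$, and $\partial_yH_k=H_{k'}$ is bounded. For $z>1/4$ the function
$H_k$ is bounded, and $\Pi_x(1/4,\infty)\leq\bnu(x/4)$. This proves the
estimate for $\A_*w$, and the estimate for $R$ follows by
\eqref{eq:psilip}. The final assertion holds because
$D(\delta x)\asymp D(x)$ and $w\to0$.
\end{proof}

\begin{lem}[Liouville property]\label{lem:liouville}
Let $w\in\W_+$, $x_n\to\infty$ and $q_n\geq0$, and put $r_n=q_n+h(x_n)$.
Suppose that $\bnu(\delta x_n)=o(r_n)$ for every $\delta>0$. Then it is
impossible that
\begin{equation}\label{eq:linear}
 \A_*w(x_ny)=q_nw(x_ny)+o\bigl(r_nw(x_n)\bigr)\quad\text{for every $y\geq1$.}
\end{equation}
\end{lem}

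\begin{proof}
Suppose that \eqref{eq:linear} holds, and let $k_n(y)=w(x_ny)/w(x_n)$. For
large $n$ we have $y^{-C}\leq k_n(y)\leq y^{-c}$ for $y\geq1$. By the
Arzel\`a--Ascoli theorem we may pass to a subsequence along which $k_n$ and
its first two derivatives converge uniformly on $[1/4,\infty)$. The limit
$k$ satisfies
\begin{equation}\label{eq:poly}
 y^{-C}\leq k(y)\leq y^{-c}\qquad(y\geq1).
\end{equation}
We may also assume that $q_n/r_n\to q$, that
$\beta_{x_n}/r_n\to\beta_\infty$, and that $\Pi_{x_n}/r_n\to\Pi$ weakly on
the compact space $[-\infty,\infty]$. Then
\begin{equation}\label{eq:mass}
 q+|\beta_\infty|+\Pi[-\infty,\infty]=1,
\end{equation}
and the hypothesis on $\bnu$ shows that $\Pi$ is carried by $[-\infty,0]$.

Fix $y\geq1$. The functions $H_{k_n}(y,\cdot)$ converge uniformly to
$H_k(y,\cdot)$. This limit is bounded, and it is continuous on
$[-\infty,y/2)$ if we give it the value $-k(y)-k'(y)$ at $-\infty$. Put
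$m=\Pi\{-\infty\}$ and $\theta=q+m$. From \eqref{eq:rescale} and
\eqref{eq:linear} we get
\[
 -(\beta_\infty+m)k'(y)+\int_{(-\infty,0]}H_k(y,z)\,\Pi(\dd z)=\theta k(y)
 \qquad(y\geq1).
\]
The left side is the generator of $-Y$ applied to $k$, where $Y$ is a
L\'evy process without positive jumps. By \eqref{eq:mass}, either
$\theta>0$ or $Y$ is not the zero process.

For an integer $j\geq1$ let $T_j=\inf\{t:Y_t>j\}$. By It\^o's formula,
$e^{-\theta t}k(1+j-Y_t)$ stopped at $T_j$ is a bounded martingale. On
$\{T_j=\infty\}$ it tends to $0$. This is clear if $\theta>0$. Otherwise it
holds because a nonzero L\'evy process tends to $-\infty$ almost surely on
the event that it is bounded above \cite[Theorem VI.12]{Bertoin}. On
$\{T_j<\infty\}$ we have $Y_{T_j}=j$. Since $k(1)=1$, it follows that
\[
 k(1+j)=E[e^{-\theta T_j};T_j<\infty]
 =\bigl(E[e^{-\theta T_1};T_1<\infty]\bigr)^j=k(2)^j,
\]
where the middle equality is the strong Markov property. As $k(2)<1$, this
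contradicts the lower bound in \eqref{eq:poly}.
\end{proof}

\section{A Comparison Principle for the Tail}\label{sec:comparison}

The function $u$ is nonincreasing, equals $1$ on $(-\infty,0)$, and tends
to $0$. It is also strictly positive. Indeed, $X$ exceeds any given level
with positive probability, and the lifetime of the first particle is
unbounded. In general $u$ need not be continuous, so we use the equation
$\A u=\psi(u)$ only in the following form.

\begin{prop}\label{prop:comparison}
Let $I=(x_1,x_2)$ with $0<x_1<x_2\leq\infty$. Let $F:\R\to[0,\infty)$ be
bounded and Borel. Suppose that, within some fixed distance of $I$, it
agrees with a function in $C_b^2(\R)$.

\textup{(A)} If $\A F\leq\psi(F)$ on $I$ and $F\geq u$ off $I$, then
$F\geq u$ everywhere.

\textup{(B)} If $\A F\geq\psi(F)$ on $I$ and $F\leq u$ off $I$, then
$F\leq u$ everywhere.
\end{prop}

\begin{proof}
Fix $x\in I$, let $Z_t=x-X_t$, and let $S$ be the first exit time of $Z$
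from $I$. Take $X$ to be the motion of the first particle. Before time $S$
this particle stays below $x$. If it dies at a time $t<S$, then the
conditional probability that $M>x$ is $G(u(Z_t))$. If it is alive at time
$S$, that probability is $u(Z_S)$, by the strong Markov property. Hence
\[
 u(x)=E\Bigl[e^{-S}u(Z_S)+\int_0^Se^{-t}G(u(Z_t))\,\dd t\Bigr],
\]
where the first term is $0$ on $\{S=\infty\}$. We also have Dynkin's formula
\[
 F(x)=E\Bigl[e^{-S}F(Z_S)+\int_0^Se^{-t}(F-\A F)(Z_t)\,\dd t\Bigr].
\]
To verify it, write $F$ as the sum of a $C_b^2$ function and a function
that vanishes within a fixed distance of $I$. Apply It\^o's formula to the
first summand, and the compensation formula for jumps to the second.

In case (A) we have $F-\A F\geq G(F)$ on $I$, and $u(Z_S)\leq F(Z_S)$. Let
$\Delta=\sup(u-F)^+$. Subtracting the two formulas and using
\eqref{eq:subadd}, we get $u(x)-F(x)\leq G(\Delta)$ for every $x\in I$.
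Thus $\Delta\leq G(\Delta)$, which forces $\Delta=0$. In case (B), argue in
the same way with $\Delta=\sup(F-u)^+$.
\end{proof}

\section{A Priori Bounds for $u(x)$}\label{sec:apriori}

We say that $w\in\W$ is \emph{balanced} if
\begin{equation}\label{eq:balanced}
 \bnu(x)=R(x)+o(D(x)).
\end{equation}
We say that $w$ is \emph{rigid} if for every positive $\lambda\neq1$,
\begin{equation}\label{eq:rigid}
 \liminf_{x\to\infty}
 \frac{\bnu(x)+w(x)\,|\phi(\lambda w(x))-\phi(w(x))|}{D(x)}>0 .
\end{equation}
If $w$ is balanced, Lemma~\ref{lem:regular} shows that $\bnu=O(D)$ and
that, uniformly in $y\in[1/2,2]$,
\begin{equation}\label{eq:nucont}
 |\bnu(xy)-\bnu(x)|\leq\bigl(C|y-1|+o(1)\bigr)D(x).
\end{equation}

\begin{prop}\label{prop:rigid}
Every balanced $w\in\W_+$ is rigid.
\end{prop}

\begin{proof}
Suppose that, for some $\lambda\neq1$, the ratio in \eqref{eq:rigid} tends
to $0$ along $x_n\to\infty$. Write $w_n=w(x_n)$, $D_n=D(x_n)$ and
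$q_n=\phi(w_n)$. The function $\ell_n(v)=q_nv-\psi(v)$ is concave and
vanishes at $0$ and at $w_n$. Concavity gives
\[
 0\leq\ell_n(v)\leq C_\lambda|\ell_n(\lambda w_n)|=o(D_n)
 \qquad(0\leq v\leq w_n).
\]
Here one may take $C_\lambda=1/(\lambda-1)$ if $\lambda>1$, and
$C_\lambda=1/\min(\lambda,1-\lambda)$ if $\lambda<1$. Also
$\bnu(x_ny)\leq\bnu(x_n)=o(D_n)$ for $y\geq1$. So by \eqref{eq:balanced},
for every $y\geq1$,
\[
 \A_*w(x_ny)=\psi(w(x_ny))-\bnu(x_ny)+o(D_n)=q_nw(x_ny)+o(D_n).
\]
With $r_n=q_n+h(x_n)$ we have $D_n=r_nw_n$, and
$\bnu(\delta x_n)=O(D_n)=o(r_n)$ for every $\delta>0$. This contradicts
Lemma~\ref{lem:liouville}.
\end{proof}

\begin{prop}\label{prop:apriori}
If $w\in\W$ is balanced and rigid, then $u\asymp w$.
\end{prop}

\begin{proof}
Choose $x_*>0$ so large that $w\leq1/2$ on $[x_*,\infty)$. For
$\theta\in\{1/2,2\}$, let $U_\theta$ equal $\theta$ on $(-\infty,x_*)$ and
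$w$ on $[x_*,\infty)$. For fixed $\delta\in(0,1/2)$ and large $x$,
\[
 \theta\bnu(x)\leq\int_{(x/2,\infty)}U_\theta(x-z)\,\nu(\dd z)
 \leq\theta\bnu((1-\delta)x)+w(\delta x)\bnu(x/2).
\]
Since $\delta$ is arbitrary, \eqref{eq:nucont} shows that the integral is
$\theta\bnu(x)+o(D(x))$. By \eqref{eq:split} and \eqref{eq:balanced},
\[
 \A U_\theta=w\phi(w)+(\theta-1)\bnu+o(D).
\]
Now apply \eqref{eq:rigid} with $\lambda=2$ and with $\lambda=1/2$. We
obtain $x_0>x_*$ and $\varepsilon>0$ such that, on $I=(x_0,\infty)$,
\[
 \A U_{1/2}\leq w\phi(2w),\qquad \A U_2\geq w\phi(w/2)+\varepsilon D .
\]

Because $\phi$ is increasing, the first inequality gives
$\A(AU_{1/2})\leq\psi(AU_{1/2})$ on $I$ for \emph{every} $A\geq2$. For large
$A$ we also have $AU_{1/2}\geq1$ off $I$. Hence $u\leq Aw$ on $I$, by
Proposition~\ref{prop:comparison}(A).

The second inequality gives $\A(AU_2)\geq(1+\varepsilon)\psi(AU_2)$ on $I$
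for every $A\in(0,1/2]$. If $A=u(x_0)/2$, then $AU_2\leq u$ off $I$. Hence
$u\geq Aw$ on $I$, by Proposition~\ref{prop:comparison}(B).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Points of contact}

Where the ratio $u/w$ is nearly extremal, the comparison principle yields
an inequality for $w$.

\begin{lem}\label{lem:contact}
Let $w\in\W$, and suppose that $\bnu=O(D)$ and $u\asymp w$. Let
$x_n\to\infty$ be such that $u(x_n)/w(x_n)\to\lambda$, and fix
$\delta\in(0,1/4)$.

\textup{(A)} If $\lambda=\limsup u/w$, then
\[
 \psi(\lambda w(x_n))\leq\lambda\A_*w(x_n)+\bnu((1-\delta)x_n)+o(D(x_n)).
\]

\textup{(B)} If $\lambda=\liminf u/w$, then
\[
 \psi(\lambda w(x_n))\geq\lambda\A_*w(x_n)+\bnu((1+\delta)x_n)-o(D(x_n)).
\]
\end{lem}

\begin{proof}
Write $w_n=w(x_n)$ and $D_n=D(x_n)$. Let $\varrho\in(0,\delta/2)$ and
$\varepsilon>0$ be small numbers, to be chosen in that order. Take a smooth
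$\varphi$ supported in $(1-\varrho,1+\varrho)$ with
$0\leq\varphi\leq1=\varphi(1)$. Put
$I_n=((1-\varrho)x_n,(1+\varrho)x_n)$ and
\[
 F_n^\pm(x)=\begin{cases}
 (\lambda\pm\varepsilon)w(x)\mp2\varepsilon w_n\varphi(x/x_n)&\text{for $x\geq x_n/4$},\\
 u(x)&\text{for $x<x_n/4$}.
 \end{cases}
\]
For small $\varepsilon$ and large $n$ these functions take values in
$[0,1]$. By Lemma~\ref{lem:regular}, \eqref{eq:psilip} and
\eqref{eq:Abound}, uniformly in $x\in I_n$,
\begin{multline}\label{eq:error}
 |\A_*F_n^\pm(x)-\lambda\A_*w(x_n)|+|\psi(F_n^\pm(x))-\psi(\lambda w_n)|\\
 \leq\bigl(C\varrho+C_\varrho\,\varepsilon+o(1)\bigr)D_n,
\end{multline}
where $C$ depends on neither $\varrho$ nor $\varepsilon$.

Next consider the integral in \eqref{eq:split}, for $x\in I_n$. Its
integrand equals $1$ when $z>x$, and never exceeds $1$. When
$z\leq(1-\delta)x_n$ we have $x-z\geq\delta x_n/2$, so the integrand is
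uniformly $o(1)$. Since $\bnu(x_n/4)=O(D_n)$, we obtain
\begin{equation}\label{eq:far}
 \bnu((1+\delta)x_n)\leq\A F_n^\pm(x)-\A_*F_n^\pm(x)
 \leq\bnu((1-\delta)x_n)+o(D_n).
\end{equation}

Suppose that (A) is false. Then for some $\zeta>0$, along a subsequence,
\[
 \psi(\lambda w_n)\geq\lambda\A_*w(x_n)+\bnu((1-\delta)x_n)+\zeta D_n .
\]
Choose $\varrho$ and then $\varepsilon$ so that
$C\varrho+C_\varrho\varepsilon<\zeta/2$. By \eqref{eq:error} and
\eqref{eq:far}, $\A F_n^+\leq\psi(F_n^+)$ on $I_n$ for large $n$ in the
subsequence. Also $F_n^+\geq u$ off $I_n$ for large $n$, because
$\lambda=\limsup u/w$. Proposition~\ref{prop:comparison}(A) now gives
$u(x_n)\leq F_n^+(x_n)=(\lambda-\varepsilon)w_n$, a contradiction.

If (B) is false, the same choices give
$\A F_n^-\geq\psi(F_n^-)+\zeta D_n/2$ on $I_n$ along a subsequence, and
$F_n^-\leq u$ off $I_n$. Proposition~\ref{prop:comparison}(B) then gives
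$u(x_n)\geq(\lambda+\varepsilon)w_n$, again a contradiction.
\end{proof}

\subsection{A general criterion}

The following result is the core of the paper. It does not require regular
variation.

\begin{thm}\label{thm:criterion}
Let $w\in\W$. If $u\sim w$, then $w$ is balanced. If $w$ is balanced and
rigid, then $u\sim w$. In particular, for $w\in\W_+$ the relation $u\sim w$
is equivalent to \eqref{eq:balanced}.
\end{thm}

\begin{proof}
Suppose that $u\sim w$. We first show that $\bnu=O(D)$. Take a smooth
$\varphi$ supported in $(1/2,2)$ with $0\leq\varphi\leq1=\varphi(1)$. For
large $x$ let
\[
 F(y)=\one_{\{y<0\}}+2w(x)\varphi(y/x),\qquad I=(x/2,2x).
\]
Then $F\leq u$ off $I$. On $I$ we have $\psi(F)\leq4\psi(w(x))$ and, by
\eqref{eq:split} and \eqref{eq:Abound},
$\A F\geq\bnu(2x)-Cw(x)h(x)$. If $\bnu(2x)\geq(C+8)D(x)$, then
$\A F\geq2\psi(F)$ on $I$, so $u(x)\geq2w(x)$ by
Proposition~\ref{prop:comparison}(B). This is false for large $x$, and
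therefore $\bnu=O(D)$.

Both parts of Lemma~\ref{lem:contact} now apply, with $\lambda=1$, to every
sequence $x_n\to\infty$. Using them at the points $x/(1\mp\delta)$ gives
\[
 R\Bigl(\frac x{1-\delta}\Bigr)-o(D(x))\leq\bnu(x)
 \leq R\Bigl(\frac x{1+\delta}\Bigr)+o(D(x)).
\]
By Lemma~\ref{lem:regular}, $|\bnu-R|\leq(C\delta+o(1))D$. As $\delta$ is
arbitrary, $w$ is balanced.

Conversely, suppose that $w$ is balanced and rigid. Then $u\asymp w$ by
Proposition~\ref{prop:apriori}. Let $\lambda=\limsup u/w$, and choose
$x_n\to\infty$ with $u(x_n)/w(x_n)\to\lambda$. In
Lemma~\ref{lem:contact}(A), substitute $\A_*w=\psi(w)-\bnu+o(D)$, use
\eqref{eq:nucont}, and let $\delta\to0$. We find that, along $x_n$,
\[
 \lambda w\bigl(\phi(\lambda w)-\phi(w)\bigr)+(\lambda-1)\bnu\leq o(D).
\]
If $\lambda>1$, both terms on the left are nonnegative, and this
contradicts \eqref{eq:rigid}. Hence $\limsup u/w\leq1$.

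For $\lambda=\liminf u/w$, Lemma~\ref{lem:contact}(B) shows in the same way
that the left side is at least $-o(D)$ along a suitable sequence. If
$\lambda<1$, both terms are nonpositive, and \eqref{eq:rigid} is again
contradicted. Hence $u\sim w$. The last assertion follows from
Proposition~\ref{prop:rigid}.
\end{proof}

\subsection{Regularly varying tails}

Define
\[
 \Xi_x(v)=\phi(v)-\bnu(x)/v-K_p(x),
\]
so that \eqref{eq:scalar} reads $\Xi_x(v)=0$.

\begin{cor}\label{cor:rv}
Let $W$ be regularly varying with index $-p<0$. Then $u\sim W$ if and only
if
\begin{equation}\label{eq:rv}
 \Xi_x(W(x))=o\bigl(\phi(W(x))+h(x)\bigr).
\end{equation}
\end{cor}

\begin{proof}
Let $w\in\W_+$ be a smooth version of $W$. By \eqref{eq:smooth} and the
uniform convergence theorem, $w(xy)/w(x)\to y^{-p}$ together with two
derivatives in $y$, uniformly on $[1/4,\infty)$. So \eqref{eq:Abound} gives
$\A_*w=(K_p+o(h))w$. Thus $w$ is balanced if and only if it satisfies
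\eqref{eq:rv} in place of $W$.

Condition \eqref{eq:rv} is unchanged when $W$ is replaced by an
asymptotically equivalent function. Indeed, it implies
$\bnu/W=O(\phi(W)+h)$, and $\phi$ preserves asymptotic equivalence by
\eqref{eq:psilip}. The corollary now follows from
Theorem~\ref{thm:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $w_p$ is regularly varying with index $-p$, then $W=w_p$ makes the left
side of \eqref{eq:rv} vanish for large $x$. Hence $u\sim w_p$.

Conversely, suppose that $u$ is regularly varying with index $-p$, and let
$w$ be a smooth version of $u$. By Corollary~\ref{cor:rv},
$\Xi_x(w(x))=o(D(x)/w(x))$. By Theorem~\ref{thm:criterion} and
Proposition~\ref{prop:rigid}, $w$ is rigid. So for fixed $\lambda\neq1$ and
large $x$, the difference
\[
 \Xi_x(\lambda w)-\Xi_x(w)=\phi(\lambda w)-\phi(w)+(1-\lambda^{-1})\,\bnu/w
\]
has the sign of $\lambda-1$ and has absolute value at least $cD/w$.
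Therefore, for each $\varepsilon\in(0,1)$ and all large $x$, the continuous
function $\Xi_x$ changes sign between $(1-\varepsilon)w(x)$ and
$(1+\varepsilon)w(x)$. This proves that $w_p\sim w\sim u$.
\end{proof}

\section{Proofs of the Remaining Results}\label{sec:explicit}

\subsection{One big jump}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
Let $\tilde\nu$ be a smooth version of $\bnu$, and put
$w=\psi^{-1}(\tilde\nu)$. By \eqref{eq:psi}, the function
$y\mapsto\log\psi(e^y)$, $y<0$, has derivative in $[1,2]$ and bounded second
and third derivatives. Its inverse therefore has derivative in $[1/2,1]$
and bounded second and third derivatives. It follows that $w\sim g$, that
$w\in\W$, and that $w\in\W_+$ if the index of $\bnu$ is negative.

Since $\psi(w)\sim\bnu$, the function $w$ is balanced if and only if
$\A_*w=o(D)$. Since $t(x)=1/\phi(g(x))$, relation \eqref{eq:pruitt} shows
that \eqref{eq:wlln} is equivalent to $h=o(\phi(w))$.

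If $h=o(\phi(w))$, then $D\sim\bnu$ and $\A_*w=O(wh)=o(D)$. So $w$ is
balanced and rigid, and $u\sim g$ by Theorem~\ref{thm:criterion}.

Conversely, let the index be negative and suppose that $u\sim g$. By
Theorem~\ref{thm:criterion}, $\A_*w=o(D)$. Suppose that
$h(x_n)\geq c\,\phi(w(x_n))$ along some sequence $x_n\to\infty$. Then
$D(x_n)\asymp w(x_n)h(x_n)$, so \eqref{eq:linear} holds with $q_n=0$.
Moreover $\bnu(\delta x_n)=O(D(x_n))=o(h(x_n))$ for every $\delta>0$. This
contradicts Lemma~\ref{lem:liouville}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slow}]
We may assume that $\varepsilon<1$. Let $Q(x)=x^{-1}\int_1^x\bnu(y)\,\dd y$.
From the definition of $h$, for $x\geq1$,
\[
 h(x)\leq\frac Cx+2\int_{|z|>1}\Bigl(1\wedge\frac{|z|}x\Bigr)\nu(\dd z)
 \leq Cx^{-\varepsilon}+2Q(x).
\]
If $\bnu$ is slowly varying, then so is $g$, and $Q\sim\bnu$. Thus
$h=O(\bnu)=o(\phi(g))$, and $u\sim g$ by Theorem~\ref{thm:jump}.

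If $u$ is slowly varying, let $w$ be a smooth version of $u$. Then
$\psi(w)$ is slowly varying, and $w$ is balanced by
Theorem~\ref{thm:criterion}. Hence $\bnu\leq CD\leq C'\psi(w)+Q/2$ for
large $x$. Consequently, for almost all large $x$,
\[
 (x^{1/2}Q)'=x^{-1/2}(\bnu-Q/2)\leq C'x^{-1/2}\psi(w).
\]
Karamata's theorem gives $Q=O(\psi(w))$. Thus $wh=o(\psi(w))$, and
\eqref{eq:balanced} reduces to $\bnu\sim\psi(w)$. So $\bnu$ is slowly
varying.
\end{proof}

\subsection{Stable domains of attraction}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By \eqref{eq:doa} and the convergence criterion of
section~\ref{sec:prelim}, $\tau(x)\beta_x$ and $\tau(x)\Pi_x$ converge to
the characteristics of $Y$. In particular $h\asymp1/\tau$, and $\tau\bnu$
converges to the mass that the L\'evy measure of $Y$ gives to $(1,\infty)$.

In case (A) this mass is positive. So $\bnu$ is regularly varying with
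index $-a$, and $t(x)h(x)\asymp g(x)\to0$. Theorem~\ref{thm:jump} applies.

In cases (B) and (C) we have $\tau\bnu\to0$. So if $\bnu$ is regularly
varying with index $-\alpha$, then $\alpha\geq a$. By \eqref{eq:rescale},
$\tau K_p$ converges to the value at $y=1$ of the generator of $-Y$ applied
to $y^{-p}$. This generator multiplies $e^{-\lambda y}$ by $\pm\lambda^a$,
and $y^{-p}=\Gamma(p)^{-1}\int_0^\infty\lambda^{p-1}e^{-\lambda y}\,\dd\lambda$.
Fubini's theorem therefore gives
\begin{equation}\label{eq:Kp}
 \tau(x)K_p(x)\longrightarrow\pm\,\Gamma(p+a)/\Gamma(p).
\end{equation}

(B) The function $b$ is regularly varying with index $-p_0$, and
$\phi(b)\asymp h$. Let $W$ be any regularly varying function with index
$-p<0$. We claim that
\begin{equation}\label{eq:claim}
 u\sim W\quad\Longleftrightarrow\quad W\sim w .
\end{equation}
If $p>p_0$, both statements are false. Indeed $w\geq b$, while
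$\phi(W)=o(h)$ and \eqref{eq:Kp} give $\Xi_x(W)\leq-ch$, which violates
\eqref{eq:rv}.

If $p\leq p_0$, then $K_p=\phi(b)+o(\phi(W)+h)$. For $p=p_0$ this is
\eqref{eq:Kp}, and for $p<p_0$ it holds because $h=o(\phi(W))$. After
division by $\phi(W)$, condition \eqref{eq:rv} becomes
\[
 1-\frac{\psi(g)}{\psi(W)}-\frac{\phi(b)}{\phi(W)}
 =o\Bigl(1+\frac{\phi(b)}{\phi(W)}\Bigr).
\]
Both ratios are nonnegative, so this says that their sum tends to $1$. By
the regular variation and monotonicity of $\psi$ and $\phi$, that is
equivalent to $(g/W)^\gamma+(b/W)^{\gamma-1}\to1$, and hence to $W\sim w$.
This proves \eqref{eq:claim}.

Taking $W=u$ and $W=w$ in \eqref{eq:claim} gives the first assertion of
(B). Taking $W=b$ shows that $u\sim b$ if and only if $g=o(b)$, that is, if
and only if $\bnu=o(\psi(b))=o(b/\tau)$. Finally, suppose that $\bnu$ is
regularly varying, so that $g$ is too. If $g$ and $b$ have different
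indices, then $w\sim\max(g,b)$. If they have the same index, then $w$ is
regularly varying with that index, because it is a monotone function of the
pair $(g,b)$ that is homogeneous of degree one.

(C) If $\alpha=a$, then $t(x)$ is regularly varying with index
$a(1-1/\gamma)<a$. So $t(x)h(x)\to0$, and Theorem~\ref{thm:jump} applies.

Let $\alpha>a$. The functions $g$ and $s$ have indices $-\alpha/\gamma$ and
$-(\alpha-a)$. As in (B), $w$ is regularly varying, now with index $-p$
where $p=\max(\alpha/\gamma,\alpha-a)$. Since $w\leq g$ and $w\leq s$, we
have
\[
 \frac{\psi(w)}{\bnu}=\Bigl(\frac wg\Bigr)^{\gamma}+o(1),\qquad
 -\frac{K_pw}{\bnu}=\frac ws+o(1).
\]
The second relation is \eqref{eq:Kp} if $p=\alpha-a$, and otherwise both of
its sides tend to $0$. Adding the two gives $\psi(w)-K_pw\sim\bnu$. Since
$K_p=O(h)$, this implies \eqref{eq:rv} for $W=w$, and so $u\sim w$.
\end{proof}

\subsection{Several big jumps}

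\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $x_j=2^{2^j}$ and $m_j=(jx_j)^{-2}$. Let $X$ be the compound Poisson
process with L\'evy measure
$\nu=\sum_{j\geq1}m_j(\delta_{x_j}+\delta_{-x_j})$. It is symmetric and has
finite variance $\eta^2$, so $h(x)\leq\eta^2/x^2$. Since $\psi(v)=v^2/2$ and
$\bnu(2x_j)\leq x_j^{-4}$, equation \eqref{eq:scalar} gives
$w_p(2x_j)=O(x_j^{-2})$.

For $i\geq0$ put $y_i=ix_j/2$ and $v_i=m_j^{1-2^{-i}}$. Then
$v_{i+1}^2=m_jv_i$, and for each fixed $i$ we have $v_ix_j^2\to\infty$ as
$j\to\infty$. It therefore suffices to show that, for each $i$ and all
large $j$, we have $u\geq v_i$ on $(-\infty,y_i)$.

This is clear for $i=0$. Assume it for $i$. Take a smooth $\varphi$
supported in $(1/4,3/4)$ with $0\leq\varphi\leq1=\varphi(1/2)$, and let
\[
 F(x)=v_i\one_{\{x<y_i\}}+v_{i+1}\varphi\Bigl(\frac{x-y_i}{x_j}\Bigr),
 \qquad I=\bigl(y_i+\tfrac14x_j,\;y_i+\tfrac34x_j\bigr).
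\]
Then $F\leq u$ off $I$. For $x\in I$ we have $x-x_j<y_i$, so $\A$ applied to
the first summand is at least $m_jv_i$. Applied to the second summand it is
$O(v_{i+1}x_j^{-2})$, by Taylor's formula. Hence, for large $j$,
\[
 \A F\geq v_{i+1}^2-Cv_{i+1}x_j^{-2}\geq\tfrac12v_{i+1}^2\geq\psi(F)
 \quad\text{on $I$.}
\]
Proposition~\ref{prop:comparison}(B) gives $u(y_{i+1})\geq v_{i+1}$. Since
$u$ is nonincreasing, this completes the induction.
\end{proof}

\subsection{Branching random walks}\label{ssec:brw}

Consider a Galton--Watson tree with offspring law $N$, whose root is at the
origin and whose edges carry independent copies of a step $\xi$ with
$P\{\xi>0\}>0$. Let $M$ be the largest position of a vertex, and let
$u(x)=P\{M>x\}$.

\begin{cor}
Theorems~\ref{thm:main}, \ref{thm:jump}, \ref{thm:stable} and
\ref{thm:criterion} and Corollary~\ref{cor:slow} hold for this branching
random walk, with $X$ the compound Poisson process of rate $1$ and jump law
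$\xi$.
\end{cor}

\begin{proof}
The particle system entered the proofs only through the elementary
properties of $u$ listed in section~\ref{sec:comparison}, which remain
true, and through Proposition~\ref{prop:comparison}. We now have
$F(x)+\A F(x)=EF(x-\xi)$, and $u(x)=G(Eu(x-\xi))$ for $x\geq0$.

If $\A F\leq\psi(F)$ on $I$, then on $I$
\[
 G(F+\A F)\leq F+\psi(F)-\psi(F+\psi(F))\leq F .
\]
By \eqref{eq:subadd}, $\Delta=\sup(u-F)^+$ satisfies $\Delta\leq G(\Delta)$
as before. So part (A) of Proposition~\ref{prop:comparison} holds
unchanged.

Suppose next that $\A F\geq(1+\varepsilon)\psi(F)$ on $I$, and that
$\sup_IF$ is sufficiently small in terms of $\varepsilon>0$. Since
$\phi(0+)=0$, \eqref{eq:psilip} gives
$\psi(F+(1+\varepsilon)\psi(F))\leq(1+\varepsilon)\psi(F)$ on $I$. Hence
$G(F+\A F)\geq F$ on $I$, and part (B) holds under these stronger
hypotheses.

In the results in question, part (B) was used three times: in
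Proposition~\ref{prop:apriori}, in Lemma~\ref{lem:contact}, and in
Theorem~\ref{thm:criterion}. Each time the inequality
$\A F\geq(1+\varepsilon)\psi(F)$ held with a fixed $\varepsilon>0$, and
$\sup_IF$ could be made arbitrarily small by taking $x_0$, $n$ or $x$
large. The proofs therefore apply as written.
\end{proof}

\end{document}
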